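\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\def\ex{\mathrm{ex}}

\title{The exact threshold for pentagons in linear triple systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mubayi and Solymosi showed that a linear triple system with $n$ vertices and $m>100\,n^{3/2}$ triples contains at least $m^6/n^7$ loose pentagons. We find the full range in which a bound of this order holds. For large $n$ and every $q>0$, a linear triple system with $m=(n/3)^{3/2}+q$ triples contains at least $c\min\{qn,\,m^6/n^7\}$ pentagons, where $c>0$ is an absolute constant.

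When $n=3k^2$, the threshold $(n/3)^{3/2}$ is exact, and the count has the correct order for all $q=O(n)$. In particular, the linear Tur\'an number of the loose pentagon on $3k^2$ vertices equals $k^3$ for large $k$.
\end{abstract}

\section{Introduction}

We study how many triples are needed to force pentagons in a linear triple system, and how quickly pentagons accumulate beyond that point. A triple system is \emph{linear} if no two of its triples share two vertices. The (loose) \emph{pentagon} $C_5$ consists of the triples $v_iv_{i+1}w_i$, $i\in\mathbb Z_5$, on ten distinct vertices. Write $F(n,m)$ for the least number of pentagons in a linear system with $n$ vertices and $m$ triples, and $\ex_L(n,C_5)$ for the largest $m$ with $F(n,m)=0$.

Collier-Cartaino, Graber and Jiang~\cite{CGJ} proved that $\ex_L(n,C_5)=O(n^{3/2})$. A grid construction with $3k^2$ vertices, $k^3$ triples and no pentagon was found by Kostochka, Mubayi and Verstra\"ete (see~\cite{MS}) and by Ergemlidze, Gy\H ori and Methuku~\cite{EGM}. The latter authors also proved the upper bound $(n/3)^{3/2}+O(n)$ under the stronger assumption that every Berge $5$-cycle is forbidden.

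The counting problem was raised by Jiang and Yepremyan~\cite{JY}. Mubayi and Solymosi~\cite{MS} proved that
\begin{equation}\label{eq:MS}
F(n,m)\ge m^6/n^7\qquad\text{for $n>10$ and $m>100\,n^{3/2}$,}
\end{equation}
and a slightly weaker bound appears in~\cite{GHIM}. Recently Zhang, Guo, Liu, Hu, Ma and Hong~\cite{Z} showed that the ratio of the two sides of~\eqref{eq:MS} tends to infinity if $m/n^{3/2}\to\infty$ and $m=o(n^2)$. These results begin at more than $500$ times the size of the grid. Our main result applies as soon as that size is exceeded.

\begin{theorem}\label{thm:main}
There are $c>0$ and $n_0$ such that the following holds for all $n\ge n_0$ and all real $q>0$. Every $n$-vertex linear triple system with $m=(n/3)^{3/2}+q$ triples contains at least
\[
c\,\min\{qn,\ m^6/n^7\}
\]
pentagons.
\end{theorem}

So, at the cost of an absolute constant in the count, the hypothesis of~\eqref{eq:MS} can be weakened to $m\ge (n/3)^{3/2}+n$. We also obtain an exact Tur\'an number. For $n=3k^2$ it removes the error term from the bound of~\cite{EGM}, while forbidding only the loose pentagon.

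\begin{corollary}
For large $n$ we have $\ex_L(n,C_5)\le (n/3)^{3/2}$, with equality if $n=3k^2$.
\end{corollary}

The term $qn$ in Theorem~\ref{thm:main} is needed.

\begin{proposition}\label{prop:upper}
Fix $K>0$, let $n$ be large and put $k=\lfloor\sqrt{n/3}\rfloor$. If $k^3\le m\le (n/3)^{3/2}+Kn$, then $F(n,m)=O_K((m-k^3)n)$.
\end{proposition}

Hence $F(3k^2,k^3+q)=\Theta(qk^2)$ for $1\le q=O(k^2)$. In particular, a bound of order $m^6/n^7$ can fail when $q=o(n)$. For all large $n$, it gives the true order of $F(n,m)$ when $q=\Theta(n)$.

If one insists on the constant $1$ in~\eqref{eq:MS}, our method still comes within four percent of the threshold $3^{-3/2}n^{3/2}\approx0.1925\,n^{3/2}$.

\begin{theorem}\label{thm:fifth}
If $n$ is large and $m\ge n^{3/2}/5$, then every $n$-vertex linear triple system with $m$ triples contains at least $m^6/n^7$ pentagons.
\end{theorem}

Our results concern the range of~\eqref{eq:MS} and do not improve its exponent. With $\varepsilon=m/n^2\to0$ and $m\ge n^{3/2}$, the lower bound is $\varepsilon^6n^5$, while a construction in~\cite{Z} has at most $\varepsilon^{28/5-o(1)}n^5$ pentagons. We leave this gap open.

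The proofs use two earlier ideas. One is the rooted auxiliary graph of~\cite{MS}. The other, from~\cite{EGM}, is that a vertex is rarely at distance two from all three vertices of a triple. Together these lead to a count of order only $q\sqrt n$ near the threshold. The missing factor $\sqrt n$ comes from a stability argument in which every error is measured against the distance from equality.

\section{Counting paths of length two}

Throughout, $H$ is a linear triple system with $n$ vertices and $P$ pentagons, $n$ is large, and
\[
t=\sqrt{n/3}.
\]
Two vertices $x,y$ are \emph{adjacent} if they lie in a triple, whose third vertex we denote by $f(x,y)$. Let $N(x)$ be the set of neighbours of $x$, let $N[x]=N(x)\cup\{x\}$, and let $\mu(x,y)=|N(x)\cap N(y)|$. These always refer to $H$, even when we work in a subsystem.

A \emph{triangle} consists of three triples meeting pairwise in three distinct vertices, its \emph{corners}. A \emph{Berge pentagon} consists of distinct vertices $v_i$ and distinct triples $h_i\supset\{v_i,v_{i+1}\}$, $i\in\mathbb Z_5$. We call $v_i$ \emph{opposite} to the pair $v_{i+2}v_{i+3}$ and to the triple $h_{i+2}$. If $h_i$ meets $h_{i+2}$, then $h_i,h_{i+1},h_{i+2}$ form a triangle by linearity. Thus
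\begin{equation}\label{eq:berge}
\text{a Berge pentagon is a pentagon unless three consecutive triples form a triangle.}
\end{equation}

We start with the greedy count from~\cite{MS}, arranged as in~\cite[Lemma 3]{Z}.

\begin{lemma}\label{lem:greedy}
\begin{enumerate}
\item[(a)] A loose path of three triples with ends $a,a'$ extends to at least $\mu(a,a')-21$ pentagons through common neighbours of $a,a'$.
\item[(b)] If $u\notin bxy\in H$ and $\mu(u,x),\mu(u,y)\ge50$, then $u$ is opposite to $xy$ in at least $\mu(u,x)\mu(u,y)/3$ pentagons.
\item[(c)] If at most $k$ triples lie in triangles and $\lambda\ge50$, then there are at most $2\lambda k+5P/\lambda^2$ triangles.
\end{enumerate}
\end{lemma}

\begin{proof}
For a common neighbour $p$ of $a,a'$, the vertices $p,f(a,p),f(a',p)$ are distinct, and each determines $p$. So all but $21$ choices of $p$ keep them off the seven vertices of the path, which gives (a). In the same way, $bxy$ extends to at least $\mu(u,x)-12$ loose paths of three triples from $y$ to $u$. Now (b) follows from (a).

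For (c), form for each $u$ the graph of pairs $xy$ such that $u,x,y$ are the corners of a triangle. Each triangle gives three edges, and these graphs have at most $6k$ non-isolated vertices in total. At most $6\lambda k$ edges have an end of degree less than $\lambda$. By (b), there are at most $15P/\lambda^2$ other edges.
\end{proof}

A \emph{wedge} with \emph{centre} $b$ is a pair of distinct triples $\{buu',bxy\}$. It \emph{joins} the four pairs $ux,uy,u'x,u'y$, and it is determined by its centre and any one of them. It is \emph{open} if none of these pairs is adjacent. A wedge that is not open lies in a triangle.

Let $r(u,x)$ be the number of open wedges joining $u$ and $x$, and put $S(u)=\{x:r(u,x)\ge1\}$. The graph $G_u$ has vertex set $S(u)$ and an edge $xy$ for each open wedge $\{buu',bxy\}$. The degree of $x$ in $G_u$ is $r(u,x)$. Colour the edge $xy$ by the triple $buu'$. This colouring is proper because the wedges are open, so $r(u,x)$ is at most the number of triples containing $u$.

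An edge of $G_u$ is \emph{thick} if one end has degree at least $2$ and the other has degree at least $4$. Otherwise it is \emph{thin}. A thin edge either has an end of degree $1$, or has both degrees in $\{2,3\}$. We use the notions of these two paragraphs in subsystems of $H$ as well.

\begin{lemma}\label{lem:thick}
The following hold for the graphs $G_u$ of any subsystem of $H$.
\begin{enumerate}
\item[(a)] If $xy\in E(G_u)$, then $u$ is opposite to $xy$ in at least $(r(u,x)-1)(r(u,y)-3)$ pentagons. So there are at most $5P$ thick edges in total.
\item[(b)] A vertex set $Z$ spans at most $3|Z|/2$ thin edges of $G_u$.
\item[(c)] If $M\ge50$, then in total $O(P/M)$ thick edges come from wedges that join a pair with $\mu\ge M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) At least the stated number of paths $wxyz$ in $G_u$ have three distinct colours. For such a path, the triples containing $wx,xy,yz$ and the colours of $wx,yz$ form a pentagon, since $w,x,y,z$ are not adjacent to $u$ in the subsystem.

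(b) The sum of $1/r(u,x)+1/r(u,y)$ over the edges $xy$ inside $Z$ is at most $|Z|$. Each thin edge contributes at least $2/3$.

(c) Let $xy$ be thick in $G_u$, with wedge $\{buu',bxy\}$. Each of the four joined pairs shares exactly one vertex with $ux$ or with $uy$. After relabelling the wedge, we may therefore assume that $\mu(u,x)\ge M$ and $r(u,y)\ge2$. A second open wedge joining $u$ and $y$ forms, together with $bxy$, a loose path from $u$ to $x$. By Lemma~\ref{lem:greedy}(a), $u$ is opposite to $xy$ in at least $M-21$ pentagons. Finally, $u$ and $xy$ determine the wedge.
\end{proof}

The next observation is immediate from linearity. We will use it repeatedly.

\begin{lemma}\label{lem:three}
Let $v\notin h\in H$. Suppose that two wedges not containing $h$, with centres $p,p'$, join $v$ to distinct vertices $x,y\in h$. Then one of the following holds.
\begin{enumerate}
\item[(i)] They use different triples at $v$, and form with $h$ a Berge pentagon in which $v$ is opposite to $h$.
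\item[(ii)] We have $p=p'$, and $p,x,y$ are the corners of a triangle.
\item[(iii)] They share the triple $vpp'$.
\end{enumerate}
\end{lemma}

In case (iii), the edges of the path $x,p,p',y$ lie in three distinct triples other than $h$. We call such a path a \emph{bridge} from $x$ to $y$. Note that it determines $v$.

Let $B$ be the set of vertices lying in more than $20t$ triples of $H$, and let $\beta$ be the sum of their degrees. By Lemma~\ref{lem:thick}(b), the graphs $G_w$ of $H$ with $w\in B$ have at most
\begin{equation}\label{eq:thinB}
3n|B|/2\le0.225\,t\beta
\end{equation}
thin edges in total.

\begin{lemma}\label{lem:big}
If $H$ has $O(t^3)$ triples, minimum degree at least $t/3$, and $P=O(t^4)$, then $\beta\le12P/t+o(t^3)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:greedy}(c) with $\lambda=\sqrt t$, there are $o(t^4)$ triangles. So the graphs $G_w$ with $w\in B$ have at least $2\beta(t/3-1)-o(t^4)$ edges. By~\eqref{eq:thinB} and Lemma~\ref{lem:thick}(a), they have at most $0.225\,t\beta+5P$ edges.
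\end{proof}

Let $H_1$ be the system on $V(H)$ formed by the triples that avoid $B$, and let $m_1=|H_1|$. \emph{From now on, $r$, $S$ and $G_u$ refer to $H_1$ unless we say otherwise.} Let $d(x)$ be the degree of $x$ in $H_1$, with average $\bar d=m_1/t^2$. We also define:
\begin{itemize}
\item $Q=\sum_x(d(x)-\bar d)^2$;
\item $T_x$, the number of thick edges of $G_x$, and $T=\sum_xT_x$;
\item $L$, the number of pairs $(v,h)$ with $v\notin h\in H_1$ and $|h\cap S(v)|\le1$;
\item $R$, the set of triples of $H_1$ that lie in a triangle of $H$.
\end{itemize}
The following inequality has no error term depending on $n$ alone. Both of its sides vanish for the grid.

\begin{lemma}\label{lem:main}
There is an absolute constant $c_1>0$ such that, if $m_1\ge t^3/2$, then
\[
2m_1(3\bar d^{\,2}-n)+c_1\bigl(L+n|R|+tQ\bigr)\le(20t+1)T+O(P).
\]
\end{lemma}

\begin{proof}
Let $\tau$ be the number of triangles of $H_1$, and put $E=P+t\tau$. Call a pair $(v,h)$ with $v\notin h\in H_1$ \emph{exceptional} if case (i) or (ii) of Lemma~\ref{lem:three} occurs for some two wedges of $H_1$. By~\eqref{eq:berge}, $H_1$ has $O(E)$ Berge pentagons, so there are $O(E)$ exceptional pairs.

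Suppose that $h\subset S(v)$, and take open wedges from $v$ to the three vertices of $h$. None contains $h$, since $v$ has no $H_1$-neighbour in $h$. They cannot be pairwise in case (iii), so $(v,h)$ is exceptional. Summing $|h\cap S(v)|$ over all $v\notin h$ gives
\begin{equation}\label{eq:up}
\sum_xd(x)|S(x)|\le2m_1(n-3)-L+O(E).
\end{equation}

Let $n_x$ be the number of $v$ with $r(x,v)\in\{2,3\}$. For such a $v$, at least $d(x)-3$ triples $h\ni x$ lie in no open wedge joining $x$ and $v$. Suppose that such an $h$ contains another vertex $y\in S(v)$. An open wedge joining $v$ and $y$ cannot contain $h$, for it would then also join $v$ and $x$. One of the wedges to $x$ uses a different triple at $v$, so $(v,h)$ is exceptional. Therefore
\begin{equation}\label{eq:nx}
\sum_{d(x)\ge15}(d(x)-3)n_x\le L+O(E).
\end{equation}

Now $|S(x)|$ is the sum of $1/r(x,v)+1/r(x,v')$ over the edges $vv'$ of $G_x$. An edge with an end of degree $1$ contributes at least $1+1/d(x)$. There are at most $3n_x/2$ other thin edges, and each contributes at least $2/3$. Hence
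\[
d(x)|S(x)|\ge(d(x)+1)\bigl(e(G_x)-T_x\bigr)-\tfrac12(d(x)+3)n_x .
\]
For $d(x)\ge15$ we have $\frac12(d(x)+3)\le\frac34(d(x)-3)$. There are $O(Q/t^2)$ other vertices, and they have $n_x=O(t)$. Using~\eqref{eq:nx}, we get
\begin{equation}\label{eq:low}
\sum_xd(x)|S(x)|\ge\sum_x(d(x)+1)e(G_x)-(20t+1)T-\tfrac34L-O(E+Q/t).
\end{equation}
All but at most $3\tau$ wedges of $H_1$ are open. So, up to an error of $O(t\tau)$, the first sum on the right equals
\[
\sum_{(x,b)}(d(x)+1)(d(b)-1)=\sum_{(x,b)}d(x)d(b)-6m_1,
\]
where $(x,b)$ runs over the $6m_1$ ordered pairs adjacent in $H_1$.

Any graph on at most $n$ vertices, with degrees $\delta(x)$, satisfies
\begin{equation}\label{eq:BR}
\sum_{(x,y)}\delta(x)\delta(y)\ge\frac1n\Bigl(\sum_x\delta(x)^{3/2}\Bigr)^2,
\end{equation}
where the sum is over ordered adjacent pairs. This form of the Blakley--Roy inequality~\cite{BR}, also used in~\cite{Z}, follows from Cauchy--Schwarz and $\sum_{(x,y)}1/\delta(y)\le n$. The function $s^{3/2}$ has second derivative $\Omega(t^{-1/2})$ on $(0,20t]$, so $\sum_x d(x)^{3/2}\ge n\bar d^{\,3/2}+\Omega(Q/\sqrt t)$. Taking $\delta=2d$ in~\eqref{eq:BR} gives
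\[
\sum_{(x,b)}d(x)d(b)\ge6m_1\bar d^{\,2}+\Omega(tQ).
\]
Comparing~\eqref{eq:up} and~\eqref{eq:low}, we obtain
\begin{equation}\label{eq:almost}
2m_1(3\bar d^{\,2}-n)+L/4+\Omega(tQ)\le(20t+1)T+O(E).
\end{equation}

It remains to deal with triangles. For each $h=xyz\in R$, fix a triangle of $H$ containing $h$, with $x,y$ among its corners. For $v\in S(x)\cap S(y)$, choose open wedges from $v$ to $x$ and to $y$. One of them contains $h$ for only $O(t)$ choices of $v$. For any other $v$, either $(v,h)$ is exceptional or we obtain a bridge $x,p,p',y$. This bridge forms a pentagon with the other two triples of the triangle, unless $f(x,p)=f(y,p')$ or one of $v,p,p',f(x,p),f(y,p')$ lies in those two triples. These conditions exclude $O(t)$ bridges. Each pentagon arises $O(1)$ times, so
\[
\sum_{xyz\in R}|S(x)\cap S(y)|=O(t|R|+E).
\]
If $|S(z)|>0.999n$, then at least $m_1/2$ triples $h'$ lie inside $S(z)$, and all the pairs $(z,h')$ are exceptional. So only $O(E/n)$ triples of $H_1$ contain such a vertex $z$. Every other triple $xyz\in R$ contributes at least $0.001n-3-|S(x)\cap S(y)|$ to $L$. It follows that $n|R|=O(L+E)$.

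Lemma~\ref{lem:greedy}(c), applied to $H_1$ with $\lambda=\sqrt t$, gives $E=O(P+t^{3/2}|R|)$. Consequently $n|R|=O(L+P)$ and $E=O(P)+o(L)$. The lemma now follows from~\eqref{eq:almost}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Suppose that the theorem is false. Then there is a sequence of systems with $n\to\infty$, $q>0$ and $P=o(\min\{qn,m^6/n^7\})$. By~\eqref{eq:MS} we have $m\le100n^{3/2}$, so $P=o(n^2)$.

We first clean the systems. Choose positive $\xi\to0$ with $P\le\xi^2qn$, and repeatedly delete a triple that lies in more than $\xi n$ pentagons. At most $\xi q$ triples are lost. Next, repeatedly delete a vertex of degree less than $\frac13\sqrt{n'/3}$, where $n'$ is the current number of vertices. While $n'$ is large, each step raises the excess of the number of triples over $(n'/3)^{3/2}$ by at least $\frac17\sqrt{n'/3}$. If we reached $n'=\lfloor n/1000\rfloor$, at least $n^{3/2}/40$ triples would remain, and~\eqref{eq:MS} would give $\Omega(n^2)$ pentagons. So the process stops earlier.

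After renaming, $H$ has $t^3+q=O(t^3)$ triples with $q>0$, its minimum degree is at least $t/3$, and
\begin{equation}\label{eq:clean}
P=o(qn),\qquad P=o(n^2),\qquad\text{every triple lies in $o(n)$ pentagons.}
\end{equation}
Define $\sigma>0$ by
\[
\sigma t^3=nq+n\beta+tT.
\]
We have $2m_1(3\bar d^{\,2}-n)=6m_1(m_1+t^3)(m_1-t^3)/t^4$ and $m_1-t^3\ge q-\beta$. Also $\beta=o(t^3)$ by Lemma~\ref{lem:big}. So Lemma~\ref{lem:main} and~\eqref{eq:clean} give
\begin{equation}\label{eq:sigma}
\sigma t^3=O(n\beta+tT)\qquad\text{and}\qquad L+n|R|+tQ=O(\sigma t^3).
\end{equation}
Since $T\le5P$, it follows that $\sigma=o(n)$. Hence $m_1\sim t^3$ and $\sum_x|d(x)-t|=o(t^3)$. We will contradict~\eqref{eq:sigma} by proving that
\begin{equation}\label{eq:goal}
\beta=o(\sigma t)\qquad\text{and}\qquad T=o(\sigma t^2).
\end{equation}

\subsection{Typical vertices}

Put $H_0=H_1\setminus R$. Let $d_0$ and $N_0$ denote degrees and neighbourhoods in $H_0$, and let $S_0(v)$ be the set of vertices joined to $v$ by a wedge of $H_0$. No triple of $H_0$ lies in a triangle of $H$. So a wedge containing such a triple is open in $H$. Moreover, by~\eqref{eq:berge}, a Berge pentagon with at least three triples in $H_0$ is a pentagon.

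A \emph{flaw} is a pair $(v,h)$ with $v\notin h\in H_0$ such that $|h\cap S_0(v)|\le1$, or $v$ is opposite to $h$ in a pentagon. Only $O(t|R|)$ wedges of $H_1$ use a triple of $R$. So the number of flaws is at most $L+O(t^2|R|)+5P=O(\sigma t^3)$. Let $D(v)$ be the set of vertices lying in at least $t/100$ triples $h$ for which $(v,h)$ is a flaw. Then
\begin{equation}\label{eq:D}
\sum_v|D(v)|=O(\sigma n).
\end{equation}

For fixed $\eta>0$, call $x\notin B$ \emph{$\eta$-typical} if
\begin{enumerate}
\item[(T1)] $(1-\eta)t\le d_0(x)\le d(x)\le(1+\eta)t$;
\item[(T2)] $|S_0(x)|\ge(2-\eta)t^2$;
\item[(T3)] $\sum_{v:\,r(x,v)\ge4}r(x,v)\le(2+\eta)t^2$;
\item[(T4)] $x\in D(v)$ for at most $\eta n$ vertices $v$.
\end{enumerate}

\begin{claim}\label{cl:typ}
All but $O_\eta(\sigma)$ vertices are $\eta$-typical.
\end{claim}

\begin{proof}
We have $|B|=O(\sigma)$. Conditions (T1) and (T4) are handled by~\eqref{eq:sigma} and~\eqref{eq:D}.

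All but $O_\eta(\sigma)$ vertices $x$ have at most $\eta t^3/4$ flaws $(x,h)$. For these vertices,
\[
\sum_{v\in S_0(x)}d(v)\ge2\bigl(|H_0|-20t-\eta t^3/4\bigr).
\]
This gives (T2), because $|H_0|\sim t^3$ and $\sum_v|d(v)-t|=o(t^3)$.

The sum in (T3) is at most $e(G_x)+T_x\le2d(x)\bar d+a_x+T_x$, where $a_x$ is the sum of $|d(b)-\bar d|$ over the $H_1$-neighbours $b$ of $x$. By Cauchy--Schwarz, $\sum_xa_x^2=O(t^2Q)=O(\sigma t^4)$. Also $\sum_xT_x\le\sigma t^2$ and $Q=O(\sigma t^2)$. So (T3) fails for $O_\eta(\sigma)$ vertices.
\end{proof}

Let $W$ be the set of vertices that are not $0.01$-typical. Then $B\subseteq W$ and $|W|=O(\sigma)$.

\begin{claim}\label{cl:bridge}
If $x,y\notin W$ are adjacent in $H$, then $H_0$ contains at least $0.97t^2$ bridges from $x$ to $y$. Every triple disjoint from $W$ belongs to $H_0$.
\end{claim}

\begin{proof}
Let $h$ be the triple containing $x,y$. By (T2), $|S_0(x)\cap S_0(y)|\ge0.98t^2$. For each $v$ in this set, take wedges of $H_0$ from $v$ to $x$ and to $y$. For all but $O(t)$ choices of $v$, neither contains $h$. Case (ii) of Lemma~\ref{lem:three} is impossible, and case (i) occurs $o(n)$ times by~\eqref{eq:clean}. The remaining $v$ give distinct bridges.

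If $x,y$ were corners of a triangle, its other two triples would form a pentagon with each of these bridges, contrary to~\eqref{eq:clean}. This proves the second statement.
\end{proof}

For fixed $K$, call $v\notin B$ \emph{$K$-ordinary} if $|D(v)|\le K\sigma$ and $v$ lies in at most $KP/n=o(n)$ pentagons. By~\eqref{eq:D}, all but $O(n/K)+o(n)$ vertices are $K$-ordinary.

\begin{claim}\label{cl:cover}
If $v$ is $K$-ordinary and $x,y\notin W$ are adjacent, then $x$ or $y$ lies in $S_0(v)\cup D(v)\cup N[v]$.
\end{claim}

\begin{proof}
Suppose not. Call a triple $h\in H_0$ containing $x$ or $y$ \emph{good} if $(v,h)$ is not a flaw. Its other two vertices then lie in $S_0(v)$. At each of $x,y$, fewer than $t/100$ triples of $H_0$ are not good. By (T1) and Claim~\ref{cl:bridge}, at least $0.88t^2$ bridges $x,p,p',y$ in $H_0$ begin and end with a good triple.

For each $a\in S_0(v)$, fix a wedge of $H_0$ joining $v$ and $a$, and let $g(a)$ be its triple at $v$. Only $O(t)$ of our bridges have their middle triple in the wedge chosen for $p$ or for $p'$. Any other bridge with $g(p)\ne g(p')$ gives a pentagon in which $v$ is opposite to $pp'$, so there are $o(n)$ of these. Hence at least $0.8t^2$ bridges satisfy $g(p)=g(p')$. By averaging over $p'$, we find a triple $g=vcc'$ and at least $t/6$ good triples $h=xpz$ with $g(p)=g$.

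Since $x\notin S_0(v)\cup N[v]$, such an $h$ lies in neither of the wedges chosen for $p$ and $z$. As $(v,h)$ is not a flaw, these two wedges are in case (iii) of Lemma~\ref{lem:three}. So one of $p,z$ is adjacent to $c$, and the other to $c'$. Thus $\mu(x,c),\mu(x,c')\ge t/6$. By Lemma~\ref{lem:greedy}(b), $g$ lies in $\Omega(n)$ pentagons, contrary to~\eqref{eq:clean}.
\end{proof}

\begin{claim}\label{cl:avoid}
Let $h=wvv'\in H$. There are only $o(n)$ wedges $\{bww',bxy\}$ of $H$ such that $bxy\in H_0$ and the pair $\{x,y\}$ meets $S_0(v)\cup S_0(v')$ but avoids $N_0(v)\cup N_0(v')$.
\end{claim}

\begin{proof}
Say $x\in S_0(v)$, and take a wedge of $H_0$ joining $x$ and $v$. The given wedge joins $x$ and $w$ and is open, so $x\notin N[w]$. As also $x\notin N_0(v)\cup N_0(v')$, neither wedge contains $h$. Apply Lemma~\ref{lem:three} to $x$ and $h$. Case (ii) would put a triple of $H_0$ in a triangle, and case (iii) would give $y\in N_0(v)$. So we obtain a pentagon containing $h$ and the given wedge. Now use~\eqref{eq:clean}.
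\end{proof}

\subsection{Light wedges}

By~\eqref{eq:clean} and $\sigma=o(n)$, both $1$ and $P/(\sigma t^2)$ are $o(\min\{t,t^2/\sigma\})$. So we can choose $M\to\infty$ with
\[
M=o(t),\qquad \sigma M=o(t^2),\qquad P/M=o(\sigma t^2).
\]
Call a wedge of $H$ \emph{light} if all four pairs that it joins have $\mu<M$. Lemma~\ref{lem:thick}(c) shows that, both in $H$ and in $H_1$,
\begin{equation}\label{eq:heavy}
\text{only $o(\sigma t^2)$ thick edges come from wedges that are not light.}
\end{equation}
Also, for any vertex set $X$ of size $O(\sigma)$,
\begin{equation}\label{eq:small}
\text{at most $|X|^2M=o(\sigma t^2)$ light wedges join two vertices of $X$.}
\end{equation}

\begin{claim}\label{cl:WW}
For each $\varepsilon>0$ there is $\zeta>0$ with the following property. If $|U|\le\zeta n$, then at most $\varepsilon\sigma t$ triples have two vertices in $W$ and the third in $U$. In particular, $o(\sigma t)$ triples lie inside $W$.
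\end{claim}

\begin{proof}
Suppose there are more. Write each as $(b,x,y)$ with $b,x\in W$ and $y\in U$. By convexity, there are $\Omega(\varepsilon^2\sigma t^2)$ ordered pairs of distinct such triples $(b,u,u')$, $(b,x,y)$. At most $50|W||U|=O(\zeta\sigma t^2)$ pairs have $\mu(u,y)<50$, and at most $|W|^2M=o(\sigma t^2)$ have $\mu(u,x)<M$. By Lemma~\ref{lem:greedy}(b), there are $O(P/M)=o(\sigma t^2)$ others. This is a contradiction if $\zeta$ is small.
\end{proof}

\begin{claim}\label{cl:out}
Only $o(\sigma t^2)$ light wedges of $H$ have their centre outside $W$.
\end{claim}

\begin{proof}
By~\eqref{eq:small}, it suffices to count light wedges $\{buu',bxy\}$ with $b,x,y\notin W$. For these, $bxy\in H_0$ by Claim~\ref{cl:bridge}.

We first show that $u,u'\in W$. Suppose that $u\notin W$. Give each vertex $a$ the weight $r(b,a)$ if this is at least $4$, and weight $0$ otherwise. By (T1) and (T3), each weight is at most $1.01t$ and the total is at most $2.01t^2$. Claim~\ref{cl:bridge}, applied to $bu$, $bx$ and $by$, shows that each of $N_0(u),N_0(x),N_0(y)$ has weight at least $0.96t^2$. The last two sets share only $b$, which has weight $0$. So $N_0(u)\cap(N_0(x)\cup N_0(y))$ has weight at least $0.87t^2$. Hence $\mu(u,x)+\mu(u,y)\ge0.8t$, and the wedge is not light.

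Fix $\varepsilon>0$. If $K$ is large, then by Claim~\ref{cl:WW} at most $\varepsilon\sigma t$ triples $buu'$ have $u,u'\in W$ and $b$ not $K$-ordinary. They account for at most $20\varepsilon\sigma t^2$ of our wedges.

In each remaining wedge, $u\in W$ has a $K$-ordinary neighbour. Fix such a $u$, and fix one triple $uvv'$ with $v$ being $K$-ordinary. By Claims~\ref{cl:cover} and~\ref{cl:avoid}, in all but $o(n)$ of our wedges $\{buu',bxy\}$ the pair $\{x,y\}$ meets
\[
D(v)\cup N[v]\cup N_0(v').
\]
This set has size $O(K\sigma+t)$, and each of its vertices is joined to $u$ by fewer than $M$ light wedges. So each $u$ accounts for $o(t^2)$ wedges. The total is at most $(20\varepsilon+o(1))\sigma t^2$, and $\varepsilon$ was arbitrary.
\end{proof}

We can now bound $\beta$. By Claim~\ref{cl:WW}, for all but $o(\sigma t)$ of the $\beta$ pairs $(w,h)$ with $w\in B\cap h$ and $h\in H$, the triple $h$ has a vertex $b\notin W$. Together with $h$, the triples of $H_0$ at $b$ give at least $0.99t$ edges in the graph $G_w$ of $H$. By~\eqref{eq:heavy} and Claim~\ref{cl:out}, only $o(\sigma t^2)$ of all these edges are thick. So~\eqref{eq:thinB} gives
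\[
0.99\,t\beta\le0.225\,t\beta+o(\sigma t^2),
\]
which is the first half of~\eqref{eq:goal}. The second half needs one more claim.

\begin{claim}\label{cl:in}
Only $o(\sigma t^2)$ light wedges of $H_1$ have their centre in $W$.
\end{claim}

\begin{proof}
Fix $0<\varepsilon<1$ and put $\eta=\varepsilon/100$. Let $W'\supseteq W$ be the set of vertices that are not $\eta$-typical. Call $w$ \emph{bad} if $G_w$ has at least $\varepsilon t^2/2$ thick edges coming from wedges centred outside $W$. By~\eqref{eq:heavy} and Claim~\ref{cl:out}, there are $o(\sigma)$ bad vertices.

Discard the light wedges of $H_1$ that have a bad centre, join two vertices of $W'$, or use a triple inside $W$. Degrees in $H_1$ are at most $20t$. So~\eqref{eq:small} and Claims~\ref{cl:typ} and~\ref{cl:WW} show that we discard $o(\sigma t^2)$ wedges. Each remaining wedge centred in $W$ has the form $\{wvv',wbb'\}$, where $w$ is not bad, $v,v'\notin W'$ and $b\notin W$.

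We show that a given triple $wvv'$ has fewer than $\varepsilon t$ such partners $wbb'$. Suppose otherwise. For each partner, the other triples $bxy\in H_0$ give at least $0.98t$ edges $xy$ of $G_w$. At most $\mu(b,v)+\mu(b,v')<2M$ of these edges meet $N(v)\cup N(v')$. By Claim~\ref{cl:avoid}, we obtain in total at least $0.9\varepsilon t^2$ edges inside
\[
Z=V(H)\setminus\bigl(S_0(v)\cup S_0(v')\bigr).
\]
Choose $K$ so that all but $\eta n$ vertices are $K$-ordinary. If $z\in Z$ is $K$-ordinary, then $v$ or $v'$ lies in $D(z)\cup N[z]$ by Claim~\ref{cl:cover}. So (T4) gives $|Z|\le3\eta n+O(t)\le0.12\varepsilon t^2$. By Lemma~\ref{lem:thick}(b), at most $0.18\varepsilon t^2$ of our edges are thin. Thus $w$ is bad, a contradiction.

Therefore at most $|W|\cdot20t\cdot\varepsilon t=O(\varepsilon\sigma t^2)$ wedges remain. The implied constant does not depend on $\varepsilon$, so the claim follows.
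\end{proof}

Claims~\ref{cl:out} and~\ref{cl:in}, together with~\eqref{eq:heavy}, give $T=o(\sigma t^2)$. This establishes~\eqref{eq:goal} and proves Theorem~\ref{thm:main}. \qed

\subsection{Constructions with few pentagons}

We recall the grid from~\cite{EGM,MS}. Its vertices are the $3k^2$ axis-parallel lines of $\mathbb Z_k^3$, and each of the $k^3$ points gives the triple of lines through it. This system is linear. A pentagon would give a closed walk of five steps in $\mathbb Z_k^3$, where each step changes one coordinate and consecutive steps change different coordinates. Some coordinate would then change exactly once, which is impossible.

\medskip
\noindent\textbf{Proof of Proposition~\ref{prop:upper}.}
Take the grid and add $n-3k^2$ isolated vertices. Identify the lines in one direction with $\mathbb Z_k^2$, and consider the triples
\[
\{a,\ a+(s,s),\ a+(3s,3s)\},\qquad a\in\mathbb Z_k^2,\quad s\in\{10^j:1\le j\le\lceil4K+4\rceil\}.
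\]
For large $k$, the differences $\pm s,\pm2s,\pm3s$ are all distinct modulo $k$. So these triples can be added without destroying linearity. There are at least $(K+1)n\ge m-k^3$ of them, and we add exactly $m-k^3$.

In the grid, two distinct vertices have $k$ common neighbours if they are parallel lines sharing a coordinate, and at most one otherwise. The new triples raise each of these numbers by $O_K(1)$. Every pentagon uses a new triple, and so has a vertex opposite to a new pair $aa'$. For a given pair there are at most $\sum_{v\ne a,a'}\mu(a,v)\mu(a',v)$ such pentagons. Since $a$ and $a'$ differ in both coordinates, this sum has two terms of size $O_K(k^2)$ and $O(k)$ terms of size $O_K(k)$. All other terms are $O_K(1)$. So each new pair accounts for $O_K(n)$ pentagons. \qed

\section{Proof of Theorem~\ref{thm:fifth}}

Suppose that $m=\alpha n^{3/2}$ with $\alpha\ge1/5$, and that $P<m^6/n^7=\alpha^6n^2$. Deleting a vertex of degree less than $1.1m/n$ decreases neither $\alpha$ nor $m^6/n^7$. Repeat this as long as possible. By~\eqref{eq:MS} we have $\alpha\le100$ throughout, so $n$ drops by at most a constant factor. Thus we may assume that the minimum degree is at least $1.1m/n$.

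First let $\alpha\ge1/2$, and use the graphs $G_u$ of $H$. By Lemma~\ref{lem:greedy}(c) there are $o(n^2)$ triangles, so convexity gives $\sum_ue(G_u)\ge(18\alpha^2-o(1))n^2$. From each $G_u$, repeatedly delete vertices of degree at most $3$. The resulting graphs $G_u'$ have on average at least $(18\alpha^2-3-o(1))n\ge5\alpha^2n$ edges. For $a,a'\ge4$ we have $(a-1)(a'-3)\ge3aa'/16$. So Lemma~\ref{lem:thick}(a), \eqref{eq:BR} and convexity give
\[
5P\ge\frac3{16}\sum_u\frac{4e(G_u')^3}{n^2}\ge\frac34(5\alpha^2)^3n^2,
\]
a contradiction.

Now let $\alpha<1/2$, and keep each triple independently with probability $1/(5\alpha)$. The expected number of pentagons is less than $\alpha n^2/5^5<1.6\cdot10^{-4}n^2$. By the inequalities of Markov and Chernoff, some outcome has at least $1.039t^3$ triples, minimum degree at least $t/3$, and at most $1.7\cdot10^{-4}n^2=0.00153t^4$ pentagons. Replace $H$ by this outcome. Lemma~\ref{lem:big} gives $\beta\le0.019t^3$, so $m_1\ge1.02t^3$. By Lemmas~\ref{lem:main} and~\ref{lem:thick}(a),
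\[
0.24\,t^5\le2m_1(3\bar d^{\,2}-n)\le(100t+O(1))P\le0.16\,t^5.
\]
This contradiction completes the proof. \qed

\end{document}
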